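\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exams}[theo]{Examples}

\newcommand\Po{\operatorname{Po}}
\newcommand\cell{\operatorname{cell}}
\newcommand\cof{\operatorname{cof}}
\newcommand\cf{\operatorname{cf}}
\newcommand\colim{\operatorname{colim}}
\newcommand\id{\operatorname{id}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Bool{\mathbf{Bool}}
\newcommand\Ban{\mathbf{Ban}}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}
\newcommand\cs{\mathcal S}
\newcommand\cont{\mathfrak c}

\begin{document}
\title[Saturated cellular objects]{On the existence and uniqueness of saturated cellular objects}
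\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rosick\'y proved that cellular injectives of a regular size are unique, provided that the generating morphisms satisfy certain closure and cancellation conditions. We prove a uniqueness theorem for an arbitrary class of morphisms between $\lambda$-presentable objects of a cocomplete category and for every cardinal $\kappa\geq\lambda$. We also give a necessary and sufficient condition for existence. It follows that the Boolean algebra and the Banach space of A.~Avil\'es and C.~Brech exist and are unique in ZFC, and that their analogues of an uncountable size $\kappa$ exist precisely when $\kappa^{\aleph_0}=\kappa$.
\end{abstract}

\maketitle

\section{Introduction}
Assuming that the continuum $\cont$ is regular, Avil\'es and Brech \cite{AB} found a unique tightly $\sigma$-filtered Boolean algebra of size $\cont$ in which every embedding of a smaller algebra extends along pushouts of embeddings between countable algebras. They obtained the same for Banach spaces. Their Boolean uniqueness argument does not depend on regularity but their construction does, and the assumption is still made in the recent paper \cite{AvR}. Rosick\'y \cite{R} placed both results in a locally $\lambda$-presentable category with a class $\cm$ of monomorphisms and a set $\cs\subseteq\cm$. His main theorem (\cite{R} 4.3) says that $\cs$-cellular $(\cs,\cm,\kappa)$-injectives of a regular size $\kappa\geq\lambda$ are unique. It requires $\cm$ to be a part of a factorization system and $\cs$ to satisfy four conditions (S1)--(S4). Existence is proved there for regular $\kappa=\kappa^{<\lambda}$ which are large enough.

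We keep only the assumption that $\cs$ consists of morphisms between $\lambda$-presentable objects. Injectivity is taken with respect to cellular morphisms, and we call the resulting objects $\kappa$-saturated. Theorem \ref{unique} says that, in any cocomplete category and for any cardinal $\kappa\geq\lambda$, there is at most one $\kappa$-saturated cellular object of size at most $\kappa$, and that it is homogeneous. Under the hypotheses of \cite{R} the two notions of injectivity agree, so the theorem of \cite{R} is a special case and remains true for singular $\kappa$. Theorem \ref{exist} says that the saturated object exists if and only if $\cs$ is $\kappa$-stable. For $\lambda=\aleph_1$ and a locally $\aleph_1$-presentable category we determine the possible ranges of existence: above an explicit bound, it exists either for all $\kappa$ or exactly when $\kappa^{\aleph_0}=\kappa$. We have no such description for general $\lambda$, but for Boolean algebras and Banach spaces the exact condition is always $\kappa^{<\lambda}=\kappa$. In particular, the theorems of \cite{AB} hold for singular $\cont$.

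Our calculus of subcomplexes is a form of the fat small object argument of \cite{MRV}; related tools are the subcomplexes of \cite{Hi} and the additive skeletons of \cite{G}. The back-and-forth scheme comes from \cite{AB} and \cite{R}, and resembles Ressayre's proof of the uniqueness of constructible models (see \cite{S}). Categorical Fra\"\i ss\'e theory is developed in \cite{K} for regular lengths and in \cite{KR} for countable sequences of elementary steps. Our existence results are modelled on the theorems of Harnik \cite{H} and Shelah \cite{S} about saturated models and the stability spectrum, and the link between cellular generation and stable independence is due to \cite{LRV} (see also \cite{CKR}). The model-theoretic arguments do not apply directly, because cellular morphisms need not be monomorphisms, need not cancel and need not be closed under directed colimits. We replace these properties by Lemma \ref{absorb} and by keeping track of corner morphisms at limit steps.

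Sections 2 and 3 deal with cellular morphisms and their presentations. Uniqueness and existence are proved in Section 4. Section 5 contains the comparison with \cite{R}, the applications, and examples showing that the remaining hypotheses are needed.

\section{Cellular morphisms}
Throughout, $\ck$ is a cocomplete category with an initial object $O$, $\lambda$ is a regular cardinal, $\cs$ is a class of morphisms with $\lambda$-presentable domains and codomains, and $\kappa\geq\lambda$ is a cardinal.

For a regular cardinal $\theta$, an object is $\theta$-presentable if its hom-functor preserves $\theta$-directed colimits. Such objects are closed under colimits of diagrams of cardinality $<\theta$ (\cite{AR} 1.16). We call an object $\kappa$-\emph{small} if it is $\theta$-presentable for some regular $\theta\leq\kappa$. For regular $\kappa$, this just means $\kappa$-presentable. An object has \emph{size} $\kappa$ if it is $\kappa^+$-presentable and not $\kappa$-small.

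\begin{nota}
We write $\Po(\cs)$ for the class of pushouts of morphisms from $\cs$. A chain is \emph{smooth} if it is a colimit at every limit ordinal, and its \emph{links} are the morphisms between consecutive terms. The class $\cell(\cs)$ of \emph{cellular} morphisms consists of composites of smooth chains with links in $\Po(\cs)$. If the chain can be taken of length $<\theta$, the morphism \emph{has fewer than $\theta$ cells}. Isomorphisms are cellular with no cells. An object $K$ is cellular if $O\to K$ is. A morphism is \emph{under} $A$ if it commutes with the given morphisms from $A$.
\end{nota}

Cellular morphisms are closed under pushouts, transfinite composites and wide pushouts. Pushouts do not increase the number of cells, and in the other two cases the numbers add up. The injections into a wide pushout of cellular morphisms are cellular. The next two lemmas are standard; the second goes back to \v S\v cepin's spectral theorem \cite{Sc}.

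\begin{lemma}\label{corner}
Let $h_\alpha:B_\alpha\to C_\alpha$, $\alpha\leq\delta$, be a natural transformation of smooth chains, with $h_0$ invertible. Assume that every \emph{corner morphism}
$$
B_{\alpha+1}\amalg_{B_\alpha}C_\alpha\to C_{\alpha+1}
$$
is cellular, with at most $\mu_\alpha$ cells. Then $h_\delta$ is cellular, with at most $\sum_{\alpha<\delta}\mu_\alpha$ cells.
\end{lemma}
\begin{proof}
The objects $B_\delta\amalg_{B_\alpha}C_\alpha$ form a smooth chain with composite $h_\delta$. Its links are pushouts of the corner morphisms.
\end{proof}

\begin{lemma}\label{compare}
Let $\theta$ be an uncountable regular cardinal. Let an object $Z$ of some category be the colimit of two $\theta$-directed diagrams $(C_p)_{p\in P}$ and $(D_q)_{q\in Q}$ of $\theta$-presentable objects. Assume that increasing sequences in $P$ and $Q$ have joins and that the diagrams send them to colimits. Then, for any $p_0\in P$ and $q_0\in Q$, there are $p\geq p_0$, $q\geq q_0$ and an isomorphism $C_p\to D_q$ commuting with the morphisms to $Z$.
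\end{lemma}
\begin{proof}
By presentability, choose morphisms over $Z$
$$
C_{p_0}\to D_{q_1}\to C_{p_1}\to D_{q_2}\to\cdots
$$
with $p_0\leq p_1\leq\cdots$ and $q_0\leq q_1\leq\cdots$. The composite of two consecutive ones agrees with the morphism of the diagram after composing to $Z$. By increasing the index just chosen, we make them equal. Take $p=\bigvee p_n$ and $q=\bigvee q_n$.
\end{proof}

\section{Cell complexes}
\begin{defi}
A \emph{complex on} an object $A$ consists of a well-ordered set $I$ of \emph{cells} and, for each $i\in I$, of
\begin{enumerate}
\item a set $\partial i$ of fewer than $\lambda$ cells preceding $i$, such that $\partial j\subseteq\partial i$ for all $j\in\partial i$,
\item a morphism $s_i:X_i\to Y_i$ in $\cs$ and a morphism $u_i:X_i\to K_{\partial i}$.
\end{enumerate}
Here a set $\Gamma\subseteq I$ is \emph{closed} if $\partial i\subseteq\Gamma$ for all $i\in\Gamma$, and the objects $K_\Gamma$, for closed $\Gamma$, are defined recursively by a universal property. A morphism $K_\Gamma\to Z$ is a morphism $A\to Z$ together with a family $(y_i:Y_i\to Z)_{i\in\Gamma}$ such that $y_is_i=z_iu_i$ for all $i\in\Gamma$, where $z_i:K_{\partial i}\to Z$ corresponds to the restriction of the family to $\partial i$.
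\end{defi}

These objects exist by induction. We have $K_\emptyset=A$. If $\Gamma$ has a last element $i$, then $K_\Gamma$ is the pushout of $s_i$ along $X_i\to K_{\partial i}\to K_{\Gamma\setminus\{i\}}$. Otherwise $K_\Gamma$ is the colimit over the proper initial segments of $\Gamma$. Restriction of families gives functorial morphisms $k_{\Gamma\Delta}:K_\Gamma\to K_\Delta$ for $\Gamma\subseteq\Delta$. We write $K=K_I$ and $k_\Gamma=k_{\Gamma I}$, and similarly for other letters. A \emph{complex} without further specification is a complex on $O$.

\begin{lemma}\label{basic}
Let $K$ be a complex on $A$.
\begin{enumerate}
\item Closed sets are stable under unions and intersections. The functor $\Gamma\mapsto K_\Gamma$ sends directed unions to colimits, and $K_{\Gamma\cup\Delta}=K_\Gamma\amalg_{K_{\Gamma\cap\Delta}}K_\Delta$.
\item For closed $\Gamma\subseteq\Delta$, $K_\Delta$ is a complex on $K_\Gamma$ with cells $\Delta\setminus\Gamma$. Its subcomplexes are the $K_\Theta$ with $\Theta$ closed and $\Gamma\subseteq\Theta\subseteq\Delta$. In particular, $k_{\Gamma\Delta}$ is cellular, with at most $|\Delta\setminus\Gamma|$ cells.
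\item For regular $\theta\geq\lambda$, $K$ is the $\theta$-directed colimit of the $K_\Gamma$ with $|\Gamma|<\theta$. These are $\theta$-presentable in $A\backslash\ck$, and also in $\ck$ if $A$ is.
\item If $K\to L$ is the composite of a smooth chain with links in $\Po(\cs)$, the complex extends to a complex with colimit $L$ by one new cell for each link.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the universal property, since the condition imposed by $i$ involves only $\partial i\cup\{i\}$. So does (2), where $\partial i$ is replaced by $\partial i\setminus\Gamma$. For (3), the least closed set containing $E$ is $\overline E=E\cup\bigcup_{i\in E}\partial i$, and $|E|<\theta$ implies $|\overline E|<\theta$. In $A\backslash\ck$, the object $K_\Gamma$ is built by colimits of cardinality $<\theta$ from the $\theta$-presentable objects $A\amalg X_i$ and $A\amalg Y_i$; the argument in $\ck$ is the same. For (4), proceed by recursion along the chain. By (3), each attaching morphism factorizes through a subcomplex given by a closed set of cardinality $<\lambda$, which we take as $\partial i$ for the new cell $i$.
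\end{proof}

\begin{rem}\label{chain}
(1) Call a continuous increasing chain $(\Gamma_\alpha)_{\alpha\leq\kappa}$ of closed sets \emph{slow} if $|\Gamma_0|<\kappa$ and $|\Gamma_{\alpha+1}\setminus\Gamma_\alpha|<\lambda$ for all $\alpha$. Then $|\Gamma_\alpha|<\kappa$ for all $\alpha<\kappa$. For $\kappa=\lambda$ this is regularity, and for $\kappa>\lambda$ we have $|\Gamma_\alpha|\leq|\Gamma_0|+|\alpha|\cdot\lambda$. The same holds for initial segments of such chains while they are being constructed.

(2) If $|I|\leq\kappa$, the closures of the initial segments of an enumeration of $I$ form a slow chain from $\emptyset$ to $I$.
\end{rem}

\begin{lemma}\label{bound}
Let $\theta\geq\lambda$ be uncountable and regular. Every cellular morphism between $\theta$-presentable objects has fewer than $\theta$ cells.
\end{lemma}
\begin{proof}
Present the morphism as a complex $K$ on its domain. Apply \ref{compare} to the diagram from \ref{basic}(3) and to the one-object diagram $K$. We get that $k_\Gamma$ is invertible for some $\Gamma$ with $|\Gamma|<\theta$.
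\end{proof}

Hence the $\kappa^+$-presentable cellular objects are the complexes with at most $\kappa$ cells. Complexes with fewer than $\kappa$ cells are $\kappa$-small and, for uncountable $\kappa$, every $\kappa$-small cellular object is such a complex.

The following lemma takes over the role of the cancellation condition (S4) of \cite{R}.

\begin{lemma}\label{absorb}
Let $\theta\geq\lambda$ be uncountable and regular, $K$ a complex and $\Gamma$ a closed set. Let $f:K_\Gamma\to B$ have fewer than $\theta$ cells and let $h:B\to K$ be cellular with $hf=k_\Gamma$. Then there are a closed $\Gamma'\supseteq\Gamma$ with $|\Gamma'\setminus\Gamma|<\theta$ and a morphism $h':B\to K_{\Gamma'}$ with fewer than $\theta$ cells such that
$$
h'f=k_{\Gamma\Gamma'}\quad\text{and}\quad k_{\Gamma'}h'=h.
$$
\end{lemma}
\begin{proof}
The object $K$ is a complex on $K_\Gamma$ in two ways. The first is given by \ref{basic}(2). The second, which we denote by $L$, is obtained by presenting $f$ with a set $J_0$ of fewer than $\theta$ cells and extending along $h$. Thus $L_{J_0}=B$ and $l_{J_0}=h$. By \ref{compare} in $K_\Gamma\backslash\ck$, there are closed sets $\Delta\supseteq J_0$ and $\Gamma'\supseteq\Gamma$ with $|\Delta|<\theta$ and $|\Gamma'\setminus\Gamma|<\theta$, and an isomorphism $e:L_\Delta\to K_{\Gamma'}$ under $K_\Gamma$ and over $K$. Put $h'=e\,l_{J_0\Delta}$.
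\end{proof}

\section{Saturated objects}
\begin{defi}
A cellular object $K$ is $\kappa$-\emph{saturated} if, for every $\kappa$-small cellular object $A$, every $f:A\to B$ in $\Po(\cs)$ and every cellular $g:A\to K$, there is a cellular $h:B\to K$ with $hf=g$.
\end{defi}

By \ref{basic}(3), such an object is $\cs$-injective in the usual sense. The definition does not mention $\lambda$. So, in the proofs of \ref{extend}--\ref{exist}, we may and do assume that \emph{$\lambda$ is uncountable whenever $\kappa$ is}.

\begin{lemma}\label{extend}
Let $\kappa$ be uncountable, $K$ a $\kappa$-saturated complex, $\Gamma$ a closed set with $|\Gamma|<\kappa$, and $E$ a set of fewer than $\lambda$ cells. For every $f:K_\Gamma\to B$ with fewer than $\lambda$ cells, there are a closed $\Gamma'\supseteq\Gamma\cup E$ with $|\Gamma'\setminus\Gamma|<\lambda$ and a morphism $h:B\to K_{\Gamma'}$ with fewer than $\lambda$ cells such that $hf=k_{\Gamma\Gamma'}$.
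\end{lemma}
\begin{proof}
Let $f$ be the composite of a smooth chain $(B_\alpha)_{\alpha\leq\delta}$ with links in $\Po(\cs)$ and $\delta<\lambda$. We construct a continuous chain of closed sets $\Gamma_\alpha$ with $|\Gamma_\alpha\setminus\Gamma|<\lambda$ and natural morphisms $h_\alpha:B_\alpha\to K_{\Gamma_\alpha}$. Start with $\Gamma_0=\Gamma$ and $h_0=\id$, and take colimits at limit steps.

Given $h_\alpha$, let $P=B_{\alpha+1}\amalg_{B_\alpha}K_{\Gamma_\alpha}$. The morphism $K_{\Gamma_\alpha}\to P$ is in $\Po(\cs)$ and its domain is $\kappa$-small. So there is a cellular $P\to K$ under $K_{\Gamma_\alpha}$. Lemma \ref{absorb} with $\theta=\lambda$ yields $\Gamma_{\alpha+1}$ and a morphism $P\to K_{\Gamma_{\alpha+1}}$ under $K_{\Gamma_\alpha}$ with fewer than $\lambda$ cells. We take it as the corner morphism defining $h_{\alpha+1}$.

By \ref{corner}, $h_\delta$ has fewer than $\lambda$ cells. Put $\Gamma'=\Gamma_\delta\cup\overline E$ and $h=k_{\Gamma_\delta\Gamma'}h_\delta$.
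\end{proof}

\begin{coro}\label{universal}
Let $\kappa$ be uncountable, $K$ $\kappa$-saturated, $A$ a $\kappa$-small cellular object and $g:A\to K$ cellular. For every $f:A\to B$ with at most $\kappa$ cells there is a cellular $h:B\to K$ with $hf=g$.
\end{coro}
\begin{proof}
By \ref{bound} and \ref{basic}(4), we can present $K$ so that $g=k_\Gamma$ with $|\Gamma|<\kappa$. By \ref{chain}(2), $f$ is the composite of a smooth chain $(B_\alpha)_{\alpha\leq\kappa}$ whose links have fewer than $\lambda$ cells. Repeat the preceding construction, now obtaining the corner morphisms from \ref{extend}. This is possible because the chain $(\Gamma_\alpha)$ is slow. By \ref{corner}, $h=k_{\Gamma_\kappa}h_\kappa$ is cellular.
\end{proof}

\begin{theo}\label{unique}
Let $\ck$ be cocomplete, $\cs$ a class of morphisms between $\lambda$-presentable objects and $\kappa\geq\lambda$ any cardinal. Then any two $\kappa^+$-presentable $\kappa$-saturated cellular objects $K$ and $L$ are isomorphic. Moreover, if $A$ is a $\kappa$-small cellular object and $g:A\to K$, $g':A\to L$ are cellular, there is an isomorphism $h:K\to L$ with $hg=g'$.
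\end{theo}
\begin{proof}
The first statement is the case $A=O$ of the second.

Let $\kappa$ be uncountable. Present $A$ with fewer than $\kappa$ cells and extend this complex along $g$ and along $g'$. By \ref{bound}, we may assume that the cells of $K$ and $L$ are listed as $(i_\alpha)_{\alpha<\kappa}$ and $(j_\alpha)_{\alpha<\kappa}$, with repetitions allowed. (If there are no cells to list, the corresponding requirement below is omitted.) We construct slow chains $(\Gamma_\alpha)$ and $(\Delta_\alpha)$ and compatible isomorphisms $h_\alpha:K_{\Gamma_\alpha}\to L_{\Delta_\alpha}$ with $i_\alpha\in\Gamma_{\alpha+1}$ and $j_\alpha\in\Delta_{\alpha+1}$. Then $h=h_\kappa$ is as required. Start with the cells of $A$ and $h_0=\id_A$, and take colimits at limit steps.

Given $h_\alpha$, put $\Gamma^0=\Gamma_\alpha$, $\Delta^0=\Delta_\alpha$ and $a_0=h_\alpha$. Applying \ref{extend} alternately in $K$ and in $L$, each time to the morphism just obtained, we get
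$$
K_{\Gamma^0}\xrightarrow{a_0}L_{\Delta^0}\xrightarrow{b_0}K_{\Gamma^1}\xrightarrow{a_1}L_{\Delta^1}\xrightarrow{b_1}\cdots
$$
Each of these morphisms has fewer than $\lambda$ cells, and
$$
b_na_n=k_{\Gamma^n\Gamma^{n+1}},\qquad a_{n+1}b_n=l_{\Delta^n\Delta^{n+1}}.
$$
We can require $i_\alpha\in\Gamma^1$ and $j_\alpha\in\Delta^1$. Put $\Gamma_{\alpha+1}=\bigcup_n\Gamma^n$ and $\Delta_{\alpha+1}=\bigcup_n\Delta^n$. Fewer than $\lambda$ cells were added, since $\lambda$ is uncountable and regular. The morphism $h_{\alpha+1}=\colim a_n$ extends $h_\alpha$ and has the inverse $\colim b_n$.

Now let $\kappa=\lambda=\omega$. By \ref{bound} and \ref{chain}(2), $K$ is a colimit $(k^m:K^m\to K)_{m<\omega}$ of a chain of finitely presentable objects, and so is $L$. We construct a chain $A=A_0\to A_1\to\cdots$ whose links have finitely many cells, with compatible cellular morphisms $g_n:A_n\to K$ and $g'_n:A_n\to L$, where $g_0=g$ and $g'_0=g'$.

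Let $n$ be even. Choose $m_n$ and $a_n:A_n\to K^{m_n}$ with $k^{m_n}a_n=g_n$. Regard $K$ as a complex on $A_n$ by means of $g_n$. By \ref{basic}(3), there are a finite closed $\Gamma$ and $b_n:K^{m_n}\to K_\Gamma$ with $k_\Gamma b_n=k^{m_n}$ and $b_na_n=k_{\emptyset\Gamma}$. Put $A_{n+1}=K_\Gamma$ and $g_{n+1}=k_\Gamma$. We get $g'_{n+1}$ by using the saturation of $L$ finitely many times. For odd $n$, exchange the roles of $K$ and $L$.

For even $n$, we choose $m_{n+2}>m_n$ so large that
$$
K^{m_n}\xrightarrow{b_n}A_{n+1}\to A_{n+2}\xrightarrow{a_{n+2}}K^{m_{n+2}}
$$
is the morphism of the chain $(K^m)$. This is possible because the two morphisms agree after composing to $K$. Then the chains $(A_n)$ and $(K^m)$ interleave over $K$, so the $g_n$ induce an isomorphism $\colim A_n\to K$. Likewise the $g'_n$ induce an isomorphism $\colim A_n\to L$, and these two give $h$.
\end{proof}

We turn to existence.

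\begin{defi}
A cellular morphism $A\to D$ is \emph{dominating} if, for every $A\to B$ in $\Po(\cs)$, there is a cellular $B\to D$ under $A$. We say that $\cs$ is $\kappa$-\emph{stable} if every $\kappa^+$-presentable cellular object has a dominating morphism to a $\kappa^+$-presentable object.
\end{defi}

\begin{rem}\label{dom}
(1) Let $(K^\alpha)_{\alpha\leq\delta}$ be a smooth chain with dominating links, and let $K^0\to B$ be the composite of a smooth chain $(B_\alpha)$ of length $\leq\delta$ with links in $\Po(\cs)$. Then there is a cellular $B\to K^\delta$ under $K^0$. Indeed, domination provides cellular corner morphisms $B_{\alpha+1}\amalg_{B_\alpha}K^\alpha\to K^{\alpha+1}$, and \ref{corner} applies.

(2) Let $A$ be a complex and $(\Gamma_t)$ a family of closed sets such that every closed set of cardinality $<\lambda$ lies in one of them. If each $A_{\Gamma_t}\to D_t$ is dominating, then so is the wide pushout of the morphisms $A\to A\amalg_{A_{\Gamma_t}}D_t$. Indeed, by \ref{basic}(3), each $A\to B$ in $\Po(\cs)$ is a pushout of some $A_{\Gamma_t}\to B_t$ in $\Po(\cs)$.
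\end{rem}

\begin{theo}\label{exist}
Under the assumptions of \ref{unique}, a $\kappa^+$-presentable $\kappa$-saturated cellular object exists if and only if $\cs$ is $\kappa$-stable. In that case, every $\kappa^+$-presentable cellular object has a cellular morphism to it.
\end{theo}
\begin{proof}
I. Assume that $\cs$ is $\kappa$-stable. Starting with any $\kappa^+$-presentable cellular $K^0$, form a smooth chain $(K^\alpha)_{\alpha\leq\kappa\cdot\lambda}$ of $\kappa^+$-presentable objects with dominating links. Here $\kappa\cdot\lambda$ is the ordinal sum of $\lambda$ copies of $\kappa$. We show that its last term $K$ is $\kappa$-saturated, which by \ref{unique} also proves the final claim. Let $A$ be a $\kappa$-small cellular object, $g:A\to K$ cellular, $X\to Y$ a morphism of $\cs$ and $u:X\to A$. We need a cellular morphism $A\amalg_XY\to K$ under $A$.

Let $\kappa$ be uncountable. Present $K$ as a complex with a continuous chain of closed sets $I_\alpha$ such that $K_{I_\alpha}=K^\alpha$. Lemma \ref{absorb}, applied to the empty closed set and to $O\to A$, gives $g=k_\Gamma g'$ with $g'$ cellular and $|\Gamma|<\kappa$. Since $\kappa\cdot\lambda$ has cofinality $\lambda$, the morphism $g'u$ factorizes through $K_{\Gamma\cap I_\beta}$ for some $\beta<\kappa\cdot\lambda$. Since $|\Gamma|<\kappa$, there is $\alpha$ with $\beta\leq\alpha<\beta+\kappa$ such that $\Gamma$ misses $I_{\alpha+1}\setminus I_\alpha$. Consider
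$$
A\amalg_XY\to K_\Gamma\amalg_XY\to K_{\Gamma\cup I_\alpha}\amalg_XY\to K_{\Gamma\cup I_{\alpha+1}}\to K.
$$
The first two morphisms are pushouts of $g'$ and $k_{\Gamma,\Gamma\cup I_\alpha}$. We have $(\Gamma\cup I_\alpha)\cap I_{\alpha+1}=I_\alpha$. So, by \ref{basic}(1), the third can be taken to be the pushout of a cellular morphism $K^\alpha\amalg_XY\to K^{\alpha+1}$ given by domination. The composite is cellular and under $A$.

Let $\kappa=\omega$. Then $g$ factorizes through some $K^\beta$ with $\beta<\omega\cdot\omega$. By \ref{bound} and \ref{chain}(2), the cellular morphism $K^\beta\to K\amalg_XY$ is a composite of length $\leq\omega$. By \ref{dom}(1), there is a cellular $K\amalg_XY\to K^{\beta+\omega}$ under $K^\beta$. The composite
$$
A\amalg_XY\to K\amalg_XY\to K^{\beta+\omega}\to K
$$
is under $A$, and it is cellular because its first factor is a pushout of $g$.

II. Assume that $K$ is a $\kappa$-saturated complex whose set $I$ of cells has cardinality $\leq\kappa$. If $\kappa=\omega$, every finite complex has a cellular morphism to $K$, and any such morphism is dominating. Stability then follows from \ref{dom}(2).

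Let $\kappa$ be uncountable. It suffices to find a dominating $d:K\to D$ with $D$ $\kappa^+$-presentable. Indeed, a $\kappa^+$-presentable cellular $A$ has a cellular morphism to $K$ by \ref{universal}, and its composite with $d$ is dominating, as witnessed by $B\to B\amalg_AK\to D$.

Take a slow chain $(I_\alpha)_{\alpha\leq\kappa}$ from $\emptyset$ to $I$ and put $K_\alpha=K_{I_\alpha}$. We define a smooth chain $(D_\alpha)_{\alpha\leq\kappa}$ of $\kappa^+$-presentable cellular objects with cellular links, together with natural morphisms $d_\alpha:K_\alpha\to D_\alpha$. Put $D_0=O$. Given $d_\alpha$, the object
$$
E_\alpha=K_{\alpha+1}\amalg_{K_\alpha}D_\alpha
$$
is cellular with at most $\kappa$ cells. Let $D_{\alpha+1}$ be a copy of $K$, and let the corner morphism $E_\alpha\to D_{\alpha+1}$ be a cellular morphism given by \ref{universal}. Put $D=D_\kappa$ and $d=d_\kappa$. By \ref{corner}, $d$ is cellular. Present $D$ as a complex with a continuous chain of closed sets $J_\alpha$ such that $D_{J_\alpha}=D_\alpha$.

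Any $K\to B$ in $\Po(\cs)$ is a pushout of some $K_\Delta\to B'$ in $\Po(\cs)$ with $|\Delta|<\lambda$. Saturation gives a cellular $B'\to K$ under $K_\Delta$. Pushing it out, we get a cellular morphism
$$
B\to C=K\amalg_{K_\Delta}K
$$
under the first copy of $K$. It remains to find a cellular $C\to D$ under this copy.

The object $C$ is a complex whose cells are $I$ and a duplicate $(I\setminus\Delta)'$ of $I\setminus\Delta$. Let $C_\alpha$ be the subcomplex given by $I_\alpha\cup(I_\alpha\setminus\Delta)'$. These form a smooth chain and, by \ref{basic}(1) and (2), the morphisms
\begin{equation}\label{eq}
K_{\alpha+1}\amalg_{K_\alpha}C_\alpha\to C_{\alpha+1}
\end{equation}
have fewer than $\lambda$ cells. We construct a slow chain of closed sets $\Theta_\alpha\subseteq J_\alpha$ and natural morphisms $h_\alpha:C_\alpha\to D_{\Theta_\alpha}$, with cellular corner morphisms, such that
$$
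K_\alpha\to C_\alpha\xrightarrow{h_\alpha}D_{\Theta_\alpha}\to D_\alpha
$$
equals $d_\alpha$. Start with $\Theta_0=\emptyset$ and take colimits at limit steps. Given $h_\alpha$, put
$$
P=K_{\alpha+1}\amalg_{K_\alpha}D_{\Theta_\alpha},\qquad Q=C_{\alpha+1}\amalg_{C_\alpha}D_{\Theta_\alpha}.
$$
The morphisms $D_{\Theta_\alpha}\to P$ and $P\to Q$ have fewer than $\lambda$ cells, the second being a pushout of \eqref{eq}. In particular, $P$ is a $\kappa$-small cellular object. The morphism $P\to E_\alpha$ is a pushout of $D_{\Theta_\alpha}\to D_\alpha$, so $P\to E_\alpha\to D_{\alpha+1}$ is cellular. As $D_{\alpha+1}$ is $\kappa$-saturated, \ref{universal} gives a cellular $Q\to D_{\alpha+1}$ under $P$. By \ref{absorb} in the complex $D_{\alpha+1}$, it factorizes through a cellular $Q\to D_{\Theta_{\alpha+1}}$ under $D_{\Theta_\alpha}$, where $|\Theta_{\alpha+1}\setminus\Theta_\alpha|<\lambda$. This corner morphism defines $h_{\alpha+1}$. The condition on $d_{\alpha+1}$ holds because $Q\to D_{\alpha+1}$ is under $P$.

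By \ref{corner}, $C\to D_{\Theta_\kappa}\to D$ is cellular, and it is under $K$.
\end{proof}

For a locally $\lambda$-presentable category $\ck$, let $|\ck_\lambda|$ be the number of morphisms in a skeleton of the full subcategory of $\lambda$-presentable objects.

\begin{coro}\label{count}
If $\ck$ is locally $\lambda$-presentable and $|\ck_\lambda|\leq\kappa=\kappa^{<\lambda}$, then $\cs$ is $\kappa$-stable. Thus there is a unique $\kappa^+$-presentable $\kappa$-saturated cellular object.
\end{coro}
\begin{proof}
A $\lambda$-presentable object is the domain of at most $\kappa$ morphisms from $\Po(\cs)$, up to isomorphism, and their wide pushout is dominating. A complex with at most $\kappa$ cells has at most $\kappa$ closed sets of cardinality $<\lambda$. Apply \ref{dom}(2).
\end{proof}

\begin{theo}\label{spectrum}
Let $\lambda=\aleph_1$, let $\ck$ be locally $\aleph_1$-presentable and let $\kappa_0=\kappa_0^{\aleph_0}\geq|\ck_{\aleph_1}|$ be infinite. The cardinals $\kappa\geq\kappa_0$ for which a $\kappa^+$-presentable $\kappa$-saturated cellular object exists are either all cardinals $\kappa\geq\kappa_0$, or exactly those with $\kappa^{\aleph_0}=\kappa$.
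\end{theo}
\begin{proof}
By \ref{exist} and \ref{count}, it suffices to assume that $\cs$ is $\kappa$-stable for some $\kappa\geq\kappa_0$ with $\kappa<\kappa^{\aleph_0}$ and to prove $\nu$-stability for all $\nu\geq\kappa_0$. We first establish a claim.

\emph{Let $A$ be a complex whose set $I$ of cells is the union of closed sets $\emptyset=I_0\subseteq I_1\subseteq\cdots$, and let $A\to B$ be in $\Po(\cs)$. Then $A$ extends, by a countable set $N$ of cells, to a complex $C$ which admits a cellular $B\to C$ under $A$ and in which each $\partial j\cap I$, $j\in N$, lies in some $I_n$.}

The morphism $A\to B$ is a pushout of one starting at a countable subcomplex, and a solution for that one can be pushed out. So let $I$ be countable. Form a complex $T$ with cells $(i,t)$, where $i\in I_{n+1}\setminus I_n$ and $t\in\kappa^{n+1}$. The cell $(i,t)$ is attached in the same way as $i$, to the cells $(i',t')$ with $i'\in\partial i$ and $t'\subseteq t$. For each $\eta\in\kappa^\omega$, the cells $(i,t)$ with $t\subseteq\eta$ form a closed set $I^\eta$ presenting a copy of $A$. Extend $T$ along a dominating morphism to a complex $T^*$ with at most $\kappa$ cells.

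For a cell $j$ of $T^*$ the set $\partial j$ is countable. So there are at most $\cont$ sequences $\eta$ having infinitely many initial segments occurring in $\partial j$. As $\kappa\cdot\cont=\kappa<\kappa^{\aleph_0}$, some $\eta$ has this property for no $j$. Identify $A$ with $T_{I^\eta}$. We have a cellular morphism $B\to B\amalg_AT\to T^*$ under $A$, and \ref{absorb} cuts $T^*$ down to the required $C$. The claim is proved.

We proceed by induction on $\nu$, the case $\nu=\kappa_0$ being \ref{count}. Let $\nu>\kappa_0$ and let $A$ be a complex with at most $\nu$ cells. Write its set of cells as an increasing union of closed sets $I_\alpha$, $\alpha<\cf\nu$, of cardinality $<\nu$, with $I_0=\emptyset$. If $\cf\nu>\omega$, we conclude by \ref{dom}(2).

Let $\cf\nu=\omega$ and put $A_n=A_{I_n}$, $D_0=O$. Given $A_n\to D_n$, where $D_n$ has fewer than $\nu$ cells, put $E_n=A_{n+1}\amalg_{A_n}D_n$. By the induction hypothesis, there is a composite $E_n\to D_{n+1}$ of a smooth chain of $\omega_1$ dominating morphisms which has fewer than $\nu$ cells. By \ref{corner}, $A\to D=\colim D_n$ is cellular, with at most $\nu$ cells.

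Given $A\to B$ in $\Po(\cs)$, take $C$ and $N$ from the claim. Put $C_0=O$ and, for $n>0$, let $C_n$ be given by the closed set $I_n\cup\{j\in N\mid\partial j\cap I\subseteq I_n\}$. Then $C=\colim C_n$. Given $C_n\to D_n$ under $A_n$, the morphism $E_n\to C_{n+1}\amalg_{C_n}D_n$ has countably many cells, being a pushout of $A_{n+1}\amalg_{A_n}C_n\to C_{n+1}$. So \ref{dom}(1) gives a cellular corner morphism $C_{n+1}\amalg_{C_n}D_n\to D_{n+1}$ under $E_n$. By \ref{corner}, we obtain a cellular $C\to D$ under $A$. Hence $A\to D$ is dominating.
\end{proof}

Both alternatives occur: the first for $\cs=\{\emptyset\to1\}$ in $\Set$, the second by \ref{boolban}.

\section{Applications}
Let $\cm\supseteq\cs$ be a class of morphisms such that $\cell(\cm)=\cm$ and
\begin{enumerate}
\item[(C)] $gf\in\cm$ implies $f\in\cm$.
\end{enumerate}
The special classes of \cite{R} have these properties. Let $\cm_\lambda$ consist of the morphisms of $\cm$ between $\lambda$-presentable objects. An object $K$ is $(\cs,\cm,\kappa)$-\emph{injective} if, for every $f:A\to B$ in $\Po(\cs)$ with $A$ $\kappa$-small and every $g:A\to K$ in $\cm$, there is $h\in\cm$ with $hf=g$. For regular $\kappa$, this is \cite{R} 4.1. A $\lambda$-special pair $(\cm,\cs)$ in the sense of \cite{R} 4.2 satisfies in particular:
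\begin{enumerate}
\item[(S3)] the composite of a smooth chain of length $<\lambda$ of $\lambda$-presentable objects with links in $\Po(\cs)$ is, up to isomorphism, in $\cs$;
\item[(S4)] if $f,gf\in\Po(\cs)$ and $g\in\cm$, then $g\in\Po(\cs)$.
\end{enumerate}

\begin{propo}\label{special}
Every $\kappa$-saturated cellular object is $(\cs,\cm,\kappa)$-injective. The converse holds for cellular objects if $\cs$ satisfies \textup{(S3)} and \textup{(S4)}, and also if $\cs=\cm_\lambda$.
\end{propo}
\begin{proof}
Let $K$ be a $\kappa$-saturated complex and let $f,g$ be as in the definition above. By \ref{basic}(3), $g=k_\Gamma g'$ with $|\Gamma|<\kappa$, and $g'\in\cm$ by (C). The pushout $B\to B\amalg_AK_\Gamma$ of $g'$ is in $\cm$. Compose it with a cellular morphism to $K$ under $K_\Gamma$.

For the converse, let $A$ be cellular, $f:A\to B$ in $\Po(\cs)$ and $h:B\to K$ in $\cm$ with $hf$ cellular. It suffices to show that $h$ is cellular. Present $K$ so that $hf=k_\Gamma$, and write $B=K_\Gamma\amalg_XY$ with $X\to Y$ in $\cs$. By \ref{basic}(3), there is a closed $\Delta$ with $|\Delta|<\lambda$ such that $X\to K_\Gamma$ factorizes through $K_{\Gamma\cap\Delta}$, $Y\to K$ factorizes through $K_\Delta$, and the two resulting morphisms $X\to K_\Delta$ agree. We get
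$$
t:B'=K_{\Gamma\cap\Delta}\amalg_XY\to K_\Delta.
$$
The pushout of $t$ along the cellular morphism $b:B'\to B$ is a morphism $h':B\to K_{\Gamma\cup\Delta}$ with $k_{\Gamma\cup\Delta}h'=h$ and $h'f=k_{\Gamma,\Gamma\cup\Delta}$. We show that $h'\in\Po(\cs)$.

If (S3) holds, then $h'f\in\Po(\cs)$ because it is a pushout of $k_{\Gamma\cap\Delta,\Delta}$. Also $h'\in\cm$ by (C), so (S4) applies. If $\cs=\cm_\lambda$, then $k_\Delta t=hb\in\cm$, so $t\in\cm_\lambda$ by (C).
\end{proof}

\begin{coro}\label{rosicky}
Assume that $(\cm,\cs)$ is $\lambda$-special or that $\cs=\cm_\lambda$. For every cardinal $\kappa\geq\lambda$, any two cellular $(\cs,\cm,\kappa)$-injectives of size at most $\kappa$ are isomorphic. One exists if and only if $\cs$ is $\kappa$-stable.
\end{coro}
\begin{proof}
Combine \ref{special}, \ref{unique} and \ref{exist}.
\end{proof}

Let $\Bool$ be the category of Boolean algebras, with $\cm$ the embeddings. Let $\Ban$ be the category of real Banach spaces and linear contractions, with $\cm$ the isometric embeddings. Both are locally $\aleph_1$-presentable and satisfy our assumptions on $\cm$. For uncountable regular $\theta$, an object is $\theta$-presentable if and only if its cardinality, respectively density character, is $<\theta$ (see \cite{R}, Sections 2 and 5).

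\begin{theo}\label{boolban}
Let $\ck$ be $\Bool$ or $\Ban$, let $\lambda$ be uncountable and regular, $\cs=\cm_\lambda$ and $\kappa\geq\lambda$. A cellular $(\cs,\cm,\kappa)$-injective of size $\kappa$ exists if and only if $\kappa^{<\lambda}=\kappa$, and it is unique up to isomorphism.
\end{theo}
\begin{proof}
We have $|\ck_\lambda|\leq2^{<\lambda}\leq\kappa^{<\lambda}$. By \ref{count} and \ref{rosicky}, it suffices to show that a cellular $(\cs,\cm,\kappa)$-injective $K$ has size at least $\kappa^\mu$ for every infinite $\mu<\lambda$.

In $\Bool$, embed the finite-cofinite algebra on $\mu$ into $K$, and let $e_n$, $n<\mu$, be its atoms. For each subalgebra $A$ of size $<\kappa$, the algebra $K$ contains an element $y$ independent of $A$, because adjoining a free generator is in $\Po(\cs)$. If $e_n\in A$, then $e_n\wedge y\notin A$. So we can choose recursively distinct elements $w_{n,i}\leq e_n$, $i<\kappa$. For $\eta\in\kappa^\mu$, let $A_\eta$ be generated by all $e_n$ and $w_{n,\eta(n)}$. In the completion of $A_\eta$, the element $x=\bigvee_nw_{n,\eta(n)}$ satisfies $x\wedge e_n=w_{n,\eta(n)}$ for all $n$. Adjoining $x$ to $A_\eta$ is in $\cs$, so some $x_\eta\in K$ satisfies the same equations. These elements are distinct.

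In $\Ban$, embed $c_0(\mu)$ into $K$, with unit vectors $e_n$. Let $S_n\supseteq c_0(\mu)$ be the $c_0$-space obtained by splitting the coordinate $n$ into $n^+$ and $n^-$. Thus $e_n=e_{n^+}+e_{n^-}$, and we put $w=e_{n^+}-e_{n^-}$. Fix $n$. By recursion on $i<\kappa$, let $A$ be the closed span of $c_0(\mu)$ and all $w_{n,j}$ with $j<i$. Embed $A\amalg_{c_0(\mu)}S_n$ into $K$ under $A$, and let $w_{n,i}$ be the image of $w$. Then
$$
\|w_{n,i}\pm e_m\|=1\qquad(m\neq n).
$$
Moreover, for $j<i$ there is a functional $\varphi$ on $K$ of norm one with
$$
\varphi(e_n)=\varphi(w_{n,j})=1,\qquad\varphi(w_{n,i})=-1.
$$
To see this, extend evaluation at $n^+$ from the $j$-th copy of $S_n$ to $A$ by the Hahn--Banach theorem, and take evaluation at $n^-$ on the $i$-th copy. The two functionals agree on $c_0(\mu)$, so they induce one on the pushout, which we extend to $K$.

Fix $\eta\in\kappa^\mu$ and write $w_n=w_{n,\eta(n)}$. The points $w_n\pm e_n$ have mutual distances at most $2$. Indeed, for $m\neq n$ and signs $\varepsilon,\varepsilon'$,
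$$
(w_n+\varepsilon e_n)-(w_m+\varepsilon'e_m)=(w_n-\varepsilon'e_m)-(w_m-\varepsilon e_n).
$$
Embed the closed span $A_\eta$ of these points into some $\ell_\infty(T)$. There, the coordinatewise midpoint $x$ of their supremum and infimum is within distance $1$ of all of them. Adjoining $x$ to $A_\eta$ is in $\cs$, so some $x_\eta\in K$ satisfies $\|x_\eta-w_n\pm e_n\|\leq1$ for all $n$. Any functional $\varphi$ of norm one with $\varphi(e_n)=1$ then has $\varphi(x_\eta)=\varphi(w_{n,\eta(n)})$. Hence $\|x_\eta-x_{\eta'}\|\geq2$ for $\eta\neq\eta'$.
\end{proof}

For $\cs=\cm_{\aleph_1}$, the morphisms of $\Po(\cs)$ are the posexes of \cite{AB} and the cellular objects are the tightly $\sigma$-filtered ones (\cite{R} 5.10). Since $\cont^{\aleph_0}=\cont$, we obtain Theorems 4 and 16 of \cite{AB} with no assumption on $\cont$.

\begin{coro}
In ZFC, there is a unique tightly $\sigma$-filtered Boolean algebra $K$ of cardinality $\cont$ such that every embedding $A\to K$ with $|A|<\cont$ extends to an embedding along every posex $A\to B$. The same holds for Banach spaces, with density character and isometric embeddings. \qed
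\end{coro}

\begin{rem}
(1) Theorem \ref{boolban} shows that the hypothesis $\kappa^{\aleph_0}=\kappa$ must be added to the existence statements in \cite{R} 5.5 and 5.8. For Boolean algebras, this restriction on the cardinality is classical (see \cite{Ko}).

(2) Let $\ck$ be locally $\lambda$-presentable with $\lambda$ uncountable, and let $\cof(\cs)$ be the class of retracts of cellular morphisms. By \cite{MRV} B.1, $\cof(\cs)=\cell(\cs')$, where $\cs'$ consists of the morphisms of $\cof(\cs)$ between $\lambda$-presentable objects. So \ref{unique} and \ref{exist} apply to the cofibrant objects of this weak factorization system, saturation being taken with respect to cofibrations.
\end{rem}

\begin{exams}
(1) \emph{For a general $\cm$, condition \textup{(S4)} cannot be omitted from \ref{rosicky}.} In abelian groups, let $\cm$ be the monomorphisms. Let $\cs$ consist of the split monomorphisms between countable groups whose cokernel is a direct sum of copies of $\mathbb Z$ and $\mathbb Q$. Then (S3) holds for $\lambda=\aleph_1$. For uncountable $\kappa$, both $\mathbb Q^{(\kappa)}$ and $\mathbb Z\oplus\mathbb Q^{(\kappa)}$ are cellular and $(\cs,\cm,\kappa)$-injective. Theorem \ref{unique} still applies, and singles out $\mathbb Z^{(\kappa)}\oplus\mathbb Q^{(\kappa)}$.

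(2) \emph{Cellular cannot be weakened to cofibrant in \ref{rosicky}.} Consider sets with an idempotent self-map $e$, with $\cm$ the monomorphisms. Let $F=\{x,ex\}$ be free on one generator, and let $\cs$ consist of the injections $X\to X\amalg n\cdot F$ with $X$ and $n$ finite. This pair is $\omega$-special. Both $\kappa\cdot F$ and its retract $1\amalg\kappa\cdot F$ are $(\cs,\cm,\kappa)$-injective, and they are not isomorphic.

(3) \emph{Injectivity for $\lambda$-presentable objects does not suffice.} In $\Bool$, let $\cs=\cm_{\aleph_1}$ and $\kappa=\kappa^{\aleph_0}>\aleph_1$, and let $K$ be the algebra from \ref{boolban}. We build a smooth chain $(B_\alpha)_{\alpha\leq\omega_1}$ of cellular algebras with compatible homomorphisms $p_\alpha:B_\alpha\to2$, starting with $B_0=2$. Choose a cellular $m:B_\alpha\to K$. Let the link be $(m,p_\alpha):B_\alpha\to B_{\alpha+1}=K\times2$, and let $p_{\alpha+1}$ be the second projection.

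For $\alpha<\omega_1$, the ultrafilter $p_\alpha^{-1}(1)$ is generated by elements of a countable subalgebra $R$, so $(\id,p_\alpha):B_\alpha\to B_\alpha\times2$ is a pushout of $R\to R\times2$. Also $m\times2$ is cellular, since $-\times2$ preserves $\cs$, pushouts and colimits of chains. Thus the links are cellular.

Let $R\subseteq B_\alpha$ and $S\supseteq R$ be countable. Extending $m|_R$ to an embedding $S\to K$ and $p_\alpha|_R$ to a homomorphism $S\to2$, we embed $S$ into $B_{\alpha+1}$ under $R$. Hence $B_{\omega_1}$ is a cellular $(\cs,\cm,\aleph_1)$-injective of size $\kappa$. It has an ultrafilter with $\aleph_1$ generators. The algebra $K$ has none, because it contains an element independent of any subalgebra of size $\aleph_1$. So the uniqueness in Parovi\v cenko's theorem is equivalent to CH even among tightly $\sigma$-filtered algebras. Without this restriction, the equivalence is due to van Douwen and van Mill \cite{DM}, who also use a point of character $\aleph_1$.

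(4) \emph{In \ref{unique}, it is not enough that $\cs$ consists of morphisms between $\kappa$-small objects.} Let $\kappa=\aleph_\omega$ and $\ck=\Set^T$, where $T=\kappa\cup\{*\}$. For $V\subseteq T$, let $1_V$ have one element in each sort from $V$ and no other elements. Put $U=\{\omega_n\mid n<\omega\}$. Let $\cs$ consist of all $O\to1_{\omega_n}$, where $\omega_n$ is the set of smaller ordinals, and of $1_U\to1_{U\cup\{*\}}$. A $\kappa$-small cellular object receives no morphism from $1_U$, so the last generator plays no role in saturation. Therefore $\kappa\cdot1_\kappa$ and $1_{\{*\}}\amalg\kappa\cdot1_\kappa$ are non-isomorphic $\kappa$-saturated cellular objects of size $\kappa$.
\end{exams}

\end{document}
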